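# Relative periods of meromorphic differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Faraco proved that a non-trivial absolute period character which occurs in a stratum of meromorphic differentials occurs in each of its connected components. We strengthen this in two directions at once: we prescribe all relative periods, and we replace components of strata by components of isoresidual fibres. Every relative class, apart from those which describe finite branched covers of the sphere, is realized in every component of its isoresidual fibre. It is realized infinitely often when the fibre has positive dimension. We also solve the finite-cover case for two simple poles. It follows that the Chen–Faraco theorem holds for relative periods, with exactly one family of exceptions.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g$, with disjoint non-empty finite sets $Z=\{z_1,\dots,z_k\}$ and $P=\{p_1,\dots,p_n\}$. Fix $\mu=(m_1,\dots,m_k;-b_1,\dots,-b_n)$ with $m_i,b_j\ge1$ and $\sum m_i-\sum b_j=2g-2$. Let $\mathcal H(\mu)$ be the corresponding stratum. The group
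$$H=H_1(S\setminus P,Z;\mathbb Z)$$
has rank $N=2g+k+n-2$.

A *class* is a homomorphism $\chi:H\to\mathbb C$. Its group of *absolute periods* is $\Lambda(\chi)=\chi(H_1(S\setminus P;\mathbb Z))$. Its *residues* $r(\chi)=(r_1,\dots,r_n)$ are its values on small positive loops around the $p_j$.

A differential $(X,\omega)$ *realizes* $\chi$ if $\chi(\gamma)=\int_{f(\gamma)}\omega$ for all $\gamma\in H$, for some orientation-preserving homeomorphism $f:S\to X$ taking $z_i$ to a zero of order $m_i$ and $p_j$ to a pole of order $b_j$.

The *isoresidual fibre* $\mathcal F_r(\mu)$ is the space of differentials of type $\mu$ with labelled zeros and poles and with residues $r$. For realization in $\mathcal F_r(\mu)$, we require $f$ to respect the labels. A non-empty fibre has dimension $2g+k-1$.

### Known results

Boissy [B] classified the components of $\mathcal H(\mu)$, and Gendron–Tahar [GT] determined the residues that occur in each. Chenakkod–Faraco–Gupta [CFG] determined the absolute period characters that occur in a stratum. Chen–Faraco [CF1, Theorem A] proved that a non-trivial absolute character occurring in a stratum occurs in all its components. Their Theorem B treats the trivial character.

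For holomorphic differentials, the relative problem was solved by Le Fils [LF] and by Chen–Faraco [CF2]. There, a class realized in a stratum is realized in every component. The introduction of [CF2] leaves the meromorphic relative problem open. It observes that the method for non-discrete characters extends, and identifies discrete characters as the main difficulty.

Residue conditions can split a component of a stratum into several pieces. Lee [L] classified the components of the residueless strata $\mathcal F_0(\mu)$, and Lee–Wong [LW] those of generalized strata. I know of no classification of the components of arbitrary isoresidual fibres; see [CMST] for recent work on these fibres.

### New results

Say that $\chi$ is of **Hurwitz type** if either $\Lambda(\chi)=0$, or all poles are simple and $\Lambda(\chi)$ is infinite cyclic.

In the first case a realization is $df$ for a meromorphic function $f$. In the second it is a constant multiple of $df/f$. The class prescribes the degree, branch points and ramification of $f:X\to\mathbb P^1$, so it has only finitely many realizations. Every other class turns out to be unobstructed.

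**Theorem 1.** *Suppose $\chi$ is not of Hurwitz type. Then every connected component of $\mathcal F_{r(\chi)}(\mu)$ contains a differential realizing $\chi$. If $2g+k-1>0$, every component contains infinitely many.*

This is new even for absolute periods. For example, each of Lee's components of $\mathcal F_0(\mu)$ realizes every class with zero residues and $\Lambda\ne0$. More generally, a component of a generalized stratum realizes a class not of Hurwitz type as soon as it realizes its residues.

**Corollary 2.** *Suppose $\chi$ is not of Hurwitz type, and let $\mathcal C$ be any component of $\mathcal H(\mu)$. Then $\chi$ is realized in $\mathcal C$ if and only if its residue at each simple pole is non-zero.*

Next let $\mu=(m_1,\dots,m_k;-1,-1)$ and let $\Lambda(\chi)$ be cyclic, with non-zero residues. After scaling, $\Lambda(\chi)=\mathbb Z$ and the residues are $\pm d$ for an integer $d\ge1$. Put two zeros in the same *block* if $\chi$ is an integer on the paths joining them.

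**Theorem 3.** *Such a class is realized in a component $\mathcal C$ of $\mathcal H(\mu)$ if and only if both of the following hold.*

1. *$\sum_{z_i\in B}(m_i+1)\le d$ for every block $B$.*
2. *It is not the case that $\mathcal C$ is the hyperelliptic component of $\mathcal H(g,g;-1,-1)$, the two zeros form one block, and $d=2g+2$.*

For $g=1$ we count the whole stratum $\mathcal H(1,1;-1,-1)$ as hyperelliptic.

**Corollary 4.** *A class $\chi$ with $\Lambda(\chi)\neq0$ that is realized in $\mathcal H(\mu)$ is realized in every component of $\mathcal H(\mu)$, except when*
$$\mu=(g,g;-1,-1),\quad g\ge2,\quad \chi(H)=\Lambda(\chi)=c\,\mathbb Z,\quad r(\chi)=(2g+2)(c,-c)$$
*for some $c\in\mathbb C^*$. These classes are realized precisely in the non-hyperelliptic components.*

Corollary 4 contains [CF1, Theorem A]: in period coordinates one can perturb the relative periods, keeping the absolute ones fixed, to leave the exceptional family. Our proofs do not use that theorem.

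We do not decide which classes with $\Lambda=0$ are realized, nor which Hurwitz-type classes with at least three simple poles are realized. The first question is exactly the Hurwitz existence problem for covers of the sphere, and the second is a variant of it. In particular, we do not extend [CF1, Theorem B].

### Method

We use Boissy's polygonal charts, which constrain only the real parts of the periods. Following a strategy of Kapovich [K], we move $\chi$ into a chart by the mapping class group. When $\Lambda(\chi)$ is cyclic, this requires a chart that is unbounded in an open cone of directions. The main step is Proposition 6, which finds such a chart in every component of a fibre with real residues and a higher-order pole. Its proof uses a residue-preserving form of the familiar wall-crossing between strip decompositions (compare [HKK]). The slit constructions of Section 6 are of the kind used in [CF1, CF2].

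## 2. Diagrams

We recall the infinite zippered rectangle construction of [B, §3], in the language of graphs.

A *diagram* $\Gamma$ is a connected ribbon graph with vertices $z_1,\dots,z_k$. The vertex $z_i$ carries $2m_i+2$ half-edges, alternately outgoing and incoming. Some outgoing half-edges are paired with incoming ones to form a set $E$ of oriented *edges*. The remaining half-edges are *rays*.

By alternation, the boundary of a face is either a directed cycle (a *closed* face) or a directed path beginning and ending with a ray (an *open* face). The face lies either on the left of its boundary (an *upper* face) or on the right (a *lower* face).

Let $\zeta\in\mathbb C^E$ with all $\operatorname{Re}\zeta_e>0$. Draw the boundary of each face as a broken line in $\mathbb C$, using the vector $\zeta_e$ for an edge $e$ and horizontal half-lines for rays. For a closed face, repeat the line periodically. Take the region above the line for an upper face and below it for a lower face, modulo the period if the face is closed.

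Gluing these regions by translations gives a differential $X(\Gamma,\zeta)$, which depends continuously on $\zeta$. Closed faces give the simple poles, and open faces fit together around the poles of higher order. We consider diagrams of type $\mu$, with labelled poles. The following facts are standard.

**(D1)** The complement of the poles retracts onto the union of the edges and vertices. Hence, after choosing a marking, $E$ is a basis of $H$ and $\zeta$ is the period class.

**(D2)** The vertical lines through an edge $e$ sweep out an infinite strip of width $\operatorname{Re}\zeta_e$. Those through a ray sweep out a half-plane. A saddle connection cannot enter these half-planes. Oriented from left to right, it is homologous to the sum of the edges of the strips it crosses.

**(D3)** Every differential of type $\mu$ without vertical saddle connections is some $X(\Gamma,\zeta)$.

Indeed, a cylinder or minimal component of the vertical foliation would be bounded by saddle connections. So the vertical separatrices cut the surface into strips and half-planes, with one zero on each boundary line. Join the two zeros across each strip, and draw the horizontal ray from the zero in each half-plane.

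**(D4)** The *dual graph* $\Gamma^*$ has the poles as vertices. Each edge $e$ gives an arc $e^*$ from the pole of the face below $e$ to the pole of the face above it. The residues are
$$r_j=\sum_{e^*\text{ enters }p_j}\zeta_e-\sum_{e^*\text{ leaves }p_j}\zeta_e .$$

Let $V=H^1(S,Z;\mathbb R)$ be the space of real classes with zero residues. It has dimension $2g+k-1$. By (D4), it is the space of circulations on $\Gamma^*$.

Fix a component $\mathcal F$ of $\mathcal F_r(\mu)$. Say that $\Gamma$ *belongs to* $\mathcal F$ if some $X(\Gamma,\zeta)$ lies in $\mathcal F$. In that case put
$$Q(\Gamma)=\{x\in\mathbb R_{>0}^E : x\text{ has residues }\operatorname{Re}r\}.$$
This is a non-empty open convex subset of a translate of $V$. The set of admissible $\zeta$ with residues $r$ is convex, so
$$\zeta\text{ has residues }r\ \text{ and }\ \operatorname{Re}\zeta\in Q(\Gamma)\quad\Longrightarrow\quad X(\Gamma,\zeta)\in\mathcal F. \tag{2.1}$$

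## 3. Mapping class group orbits

Let $G$ be the mapping class group of $S$ fixing $Z\cup P$ pointwise. It acts on classes, preserves $r$ and $\Lambda$, and commutes with taking real parts. A differential that realizes a class realizes its whole orbit.

Choose a disc containing $Z\cup P$. Write a class as $(a,t,r)$. Here $a\in\mathbb C^{2g}$ lists its values on a symplectic basis outside the disc, and $t\in\mathbb C^{k-1}$ its values on arcs inside the disc from $z_k$ to the other zeros. The following moves stay within an orbit.

* **(M1)** Replace $a$ by $Aa$, with $A\in\mathrm{Sp}(2g,\mathbb Z)$. This is done by a homeomorphism supported outside the disc.
* **(M2)** Add to $(a,t)$ any vector with entries in the group $\langle r_1,\dots,r_n\rangle$. Indeed, pushing $p_j$ along a loop $\alpha$ changes $\chi(\gamma)$ by $\pm(\alpha\cdot\gamma)r_j$, and the intersection pairing of $H_1(S\setminus Z)$ with $H_1(S,Z)$ is perfect.
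* **(M3)** Add to $t$ any vector with entries in $\Lambda$. This is done by pushing the zeros along loops in $S\setminus P$.

**Lemma 5.** *Suppose $V\ne0$, and let $x$ be a real class.*

1. *If $r(x)\neq0$ and $\Lambda(x)$ is not cyclic, then $Gx$ is dense in $x+V$.*
2. *If $\Lambda(x)\ne0$, then $Gx\cap(y+K)$ is infinite for every $y\in x+V$ and every non-empty open convex cone $K\subset V$.*

*Proof.* Write $x=(a,t,r)$ and let $\langle\cdot,\cdot\rangle$ be the symplectic form. Move (M1) includes the transvections $a\mapsto a+l\langle a,w\rangle w$, for $l\in\mathbb Z$ and $w\in\mathbb Z^{2g}$.

(1) If the residues generate a dense subgroup of $\mathbb R$, use (M2). Otherwise scale so that they generate $\mathbb Z$. Then some entry of $a$ is irrational, so the integer vectors $w$ with $\langle a,w\rangle\in\mathbb Q$ lie in a proper subspace.

For any other $w$, moves (M1) and (M2) take $a$ to the points $a+(l\langle a,w\rangle+l')w$ with $l,l'\in\mathbb Z$. These are dense in the line $a+\mathbb Rw$, and the union of these lines is dense in $\mathbb R^{2g}$. Finally, $\Lambda(x)$ is dense in $\mathbb R$, so (M3) moves $t$ densely without changing $a$.

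(2) If some $r_j\neq0$, then by (M2) the orbit contains a translate of a full lattice in $V$. This meets $y+K$ in an infinite set.

If $r=0$, then $a\ne0$. Choose $(w,t_0)\in K$ with $w$ integral and $\langle a,w\rangle\ne0$. Apply transvections with $s=l\langle a,w\rangle\to+\infty$, and use (M3) to bring $t$ within bounded distance of $st_0$. The resulting classes are $s(w,t_0)+O(1)$, and they lie in $y+K$ for large $s$. ∎

## 4. Finding a large chart

In this section $r$ is real, some pole has order at least two, and $\mathcal F$ is a component of $\mathcal F_r(\mu)$.

The shears $(x,y)\mapsto(x+Ty,y)$ fix $r$, and hence preserve $\mathcal F$. For a given surface, all but countably many of them produce a surface without vertical saddle connections. So some diagram belongs to $\mathcal F$.

Call an edge $e$ of such a diagram

* *free* if $e^*$ lies on a directed cycle of $\Gamma^*$ (loops count as cycles);
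* *rigid* if every element of $V$ vanishes on $e$;
* *bounded* otherwise.

A simple pole is a source or a sink of $\Gamma^*$, so both faces adjacent to a free edge are open. Also,
$$x_e\le\|r\|:=\sum_j|r_j|\qquad\text{if } x\in Q(\Gamma)\text{ and }e\text{ is not free}. \tag{4.1}$$
To see this, sum (D4) over the vertices reachable from the head of $e^*$. No arc leaves this set, and $e^*$ enters it.

**Proposition 6.** *Some diagram belonging to $\mathcal F$ has no bounded edges.*

Let $W(\Gamma)\subset V$ be the span of the directed cycles of $\Gamma^*$. Call $\Gamma$ *maximal* if it maximizes $\dim W(\Gamma)$ among the diagrams belonging to $\mathcal F$. Let $c\in V$ be the sum of all simple directed cycles. It is positive on free edges and zero on all other edges.

**Lemma 7.** *In a maximal diagram, no bounded edge lies on the boundary of an open face.*

*Proof.* Suppose an open upper face has a bounded edge on its boundary, and let $e$ be the leftmost one. (For a lower face, take the rightmost one and argue symmetrically.) Choose $x\in Q(\Gamma)$ and $u\in V$ with $u_e>0$. For small $\varepsilon>0$ put
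$$v=c+\varepsilon u,\qquad X=X(\Gamma,x+iv)\in\mathcal F .$$
For every $T>0$, straight lines on $X$ with direction $(-T,1)$ have the following two properties.

(a) *The line $L_f$ through the midpoint of a free edge $f$ meets $\Gamma$ only there.* When $\varepsilon=0$, the boundary of every open face is the graph of a non-decreasing function, strictly increasing along free edges. So for small $\varepsilon$, the midpoint of $f$ is higher than all boundary points to its left in the upper face. It is also lower than all boundary points to its right in the lower face. Hence the two halves of $L_f$ stay in these faces, and $L_f$ joins the same poles as $f^*$.

(b) *The forward half-line from an interior point of $e$ never meets $\Gamma$ again.* The edges to the left of $e$ in its upper face are free or rigid, so $v\ge0$ on them. Moreover $v_e>0$. So the half-line stays above the boundary of that face.

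Choose $T$ so that $X$ has no saddle connection of direction $(-T,1)$ and
$$x_e+Tv_e>N\|r\|.$$
Shear $X$ by $T$, which makes this direction vertical. By (D3) we obtain a diagram $\Gamma'$ belonging to $\mathcal F$. Identify homology groups using the shear.

Each $L_f$ is now a vertical leaf crossing a saddle connection, so it lies in a strip of $\Gamma'$. By (a), the lines $L_f$ along a directed cycle of $\Gamma^*$ give a closed directed walk in $\Gamma'^*$. The cycle and the walk define the same element of $V$, namely intersection with these lines. Thus $W(\Gamma)\subset W(\Gamma')$.

The saddle connection $e$ now has horizontal extent $x_e+Tv_e$. By (b), it crosses each of the $N$ strips of $\Gamma'$ at most once. So it crosses a strip of width greater than $\|r\|$. By (4.1), the corresponding arc lies on a directed cycle of $\Gamma'^*$. By (D2), this cycle takes a positive value on the homology class of $e$.

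Every element of $W(\Gamma)$ vanishes on $e$. Hence $\dim W(\Gamma')>\dim W(\Gamma)$, contradicting maximality. ∎

The next lemma rotates a collection of very short edges while keeping the residues fixed.

Let $\Gamma$ belong to $\mathcal F$. Let $x^*\in\mathbb R^E_{\ge0}$ have residues $r$, and put $E_0=\{e:x_e^*=0\}$. Suppose $u\in V$ is positive on $E_0$. Cut each edge outside $E_0$ into two rays, obtaining a possibly disconnected diagram $\Gamma_0$.

Every face of $\Gamma_0$ is open, because a closed one would give a simple pole of residue zero. For a ray $\rho$ of $\Gamma_0$, let $\Phi_\rho$ be the face on its clockwise side, and let $\rho^+$ be the other ray bounding $\Phi_\rho$. Write $\rho^{(j)}$ for the $j$-th iterate of the permutation $\rho\mapsto\rho^+$.

**Lemma 8.** *Let $j\ge1$. Form $\Gamma'$ from $\Gamma_0$ by joining $\rho^{(j)}$ to $\sigma^{(j)}$ whenever $\rho,\sigma$ are the two halves of an edge of $\Gamma$, and reversing all orientations if $j$ is odd. Then, with a suitable labelling of its poles:*

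1. *$\Gamma'$ belongs to $\mathcal F$.*
2. *The faces on the clockwise and anticlockwise sides of $\rho^{(j)}$ in $\Gamma'$ have the same poles as the corresponding faces at $\rho$ in $\Gamma$. In particular, the arcs $f^*$ with $f\notin E_0$ are unchanged.*
3. *No edge of $E_0$ is rigid in $\Gamma'$.*

*Proof.* Fix $R>0$ with $2R<x_f^*$ for all $f\notin E_0$. For small $\varepsilon>0$, let $Y=X(\Gamma_0,\varepsilon u|_{E_0})$. Each face of $Y$ is a Euclidean half-plane, whose boundary edges have total length $O(\varepsilon)$.

*Moving half-planes.* Given a ray $\rho$, choose a coordinate $w$, equal to a flat coordinate up to sign, in which $\Phi_\rho$ is the lower half-plane and $\rho=[0,\infty)$. Then $\rho^+=(-\infty,-L]$, with $0\le L=O(\varepsilon)$. For $0\le\theta\le\pi$ put
$$U_\rho(\theta)=\{\operatorname{Re}\big(e^{i\theta}(w+L\theta/\pi)\big)>R\}.$$
The part of this set above the real axis is understood to lie in the adjacent face: across $\rho$ if $\theta<\pi/2$, and across $\rho^+$ if $\theta>\pi/2$. Thus $U_\rho(\theta)$ is an embedded half-plane in $Y$ containing no zero.

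For fixed $\theta$, these half-planes have disjoint closures. Indeed, $\Phi_\rho$ meets only $U_\rho(\theta)$ and at most one neighbouring half-plane, and on the latter $\operatorname{Re}(e^{i\theta}w)\le-R+O(\varepsilon)$.

Since $U_\rho(\pi)=U_{\rho^+}(0)$, the rule $U_\rho(\theta+\pi)=U_{\rho^+}(\theta)$ extends the family continuously to $0\le\theta\le j\pi$.

*Regluing.* Multiply the differential of $Y$ by $e^{i\theta}$. Each $U_\rho(\theta)$ then has vertical boundary. It opens to the right if $\rho$ is outgoing, and to the left if $\rho$ is incoming.

For each edge $f\notin E_0$ with halves $\rho,\sigma$, delete $U_\rho(\theta)$ and $U_\sigma(\theta)$, and insert a vertical strip between the two boundary lines. The gluing has one complex parameter $s_f$, whose real part is the width of the strip. We measure it between the boundary points at which $e^{i\theta}(w+L\theta/\pi)=R$.

At $\theta=0$, the choice $s_f=x_f^*+\varepsilon u_f-2R$ gives $X(\Gamma,x^*+\varepsilon u)$, which lies in $\mathcal F$. Transport the basis $E$ continuously in $\theta$. An edge $e\in E_0$ then has period $\varepsilon e^{i\theta}u_e$. An edge $f\notin E_0$ has period $s_f+2R+O(\varepsilon)$, where the error is continuous in $\theta$ and independent of the gluing parameters.

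We can therefore choose the $s_f(\theta)$ continuously so that the period class is exactly
$$x^*+\varepsilon e^{i\theta}u .$$
The widths are $x_f^*-2R+O(\varepsilon)$, which is positive.

The resulting surfaces $X_\theta$ vary continuously, and their cone angles are constant. Each end is assembled from vertical half-strips and a constant number of vertical half-planes, so the pole orders are constant. The residues equal $r$ because $u\in V$. Thus $X_\theta$ is a path in $\mathcal F$.

*The endpoint.* At $\theta=j\pi$ all periods are real, and $U_\rho(j\pi)=U_{\rho^{(j)}}(0)$. The strip inserted for $f$ therefore joins $\rho^{(j)}$ and $\sigma^{(j)}$ into a horizontal saddle connection. So the diagram of $X_{j\pi}$ is $\Gamma'$, which proves (1).

The two ends of the vertical line $\partial U_\rho(\theta)$ tend to poles that do not change along the path, which proves (2). The transported class $u$ has zero residues and is non-zero on each edge of $E_0$, which proves (3). ∎

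*Proof of Proposition 6.* Let $\Gamma$ be maximal, and suppose it has a bounded edge. Let $Z_1$ be the set of vertices lying on open faces. It is non-empty because there is a pole of higher order.

We first find $u\in V$ that is non-zero on some bounded edge, and such that every bounded edge with $u_e\neq0$ has an endpoint in $Z_1$.

* If $Z_1=Z$, take any $u\in V$ that is non-zero on a bounded edge.
* Otherwise take the coboundary of the indicator function of $Z_1$. Its support consists of the edges with exactly one endpoint in $Z_1$, and is non-empty by connectedness. These edges are not rigid, since $u$ is non-zero on them. They are not free, since free edges have both endpoints in $Z_1$. So they are bounded.

Changing the sign of $u$ if necessary, assume it is positive on some bounded edge. Take $x\in Q(\Gamma)$ and put
$$s=\min\{x_e/u_e: e\text{ bounded},\ u_e>0\},\qquad x^*=x-su+Mc,$$
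with $M$ large enough that $x^*$ is positive on all free edges. Then $x^*\ge0$ has residues $r$. Its zero set $E_0$ is non-empty. Every edge of $E_0$ is bounded, satisfies $u_e>0$, and has an endpoint in $Z_1$.

Let $z\in Z_1$ be an endpoint of an edge in $E_0$. Choose a half-edge $\rho_0$ at $z$ that has an open face on its clockwise side. By Lemma 7, neither $\rho_0$ nor the next half-edge clockwise belongs to an edge of $E_0$.

Going clockwise around $z$, list the half-edges $\rho_0,\rho_1,\dots,\rho_j$ that come before the first half-edge of an edge $e\in E_0$. Then $j\ge1$, and $\rho_i^+=\rho_{i+1}$ for $i<j$. Apply Lemma 8 with this $j$.

By Lemma 8(2), all directed cycles of $\Gamma^*$ survive in $\Gamma'^*$. So $\Gamma'$ is maximal. The edge $e$ is not free in $\Gamma'$, since a directed cycle through $e^*$ would increase $\dim W$. It is not rigid, by Lemma 8(3). So $e$ is bounded in $\Gamma'$.

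However, $e$ lies on the face on the clockwise side of $\rho_j=\rho_0^{(j)}$. By Lemma 8(2), this face belongs to a pole of higher order, so it is open. This contradicts Lemma 7. ∎

## 5. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Let $r=r(\chi)$ and let $\mathcal F$ be a component of $\mathcal F_r(\mu)$. If $V=0$, a class is determined by its residues and there is nothing to prove. Assume $V\ne0$. We may multiply $\chi$ and all differentials in $\mathcal F$ by a common non-zero constant.

It suffices to find a diagram $\Gamma$ belonging to $\mathcal F$ for which
$$G(\operatorname{Re}\chi)\cap Q(\Gamma)\ \text{ is infinite.} \tag{5.1}$$
Indeed, by (2.1), each $\chi'\in G\chi$ with real part in $Q(\Gamma)$ gives a realization $X(\Gamma,\chi')\in\mathcal F$. A differential determines the multiset of widths of its vertical strips. So infinitely many real parts give infinitely many differentials.

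*Case 1: $r=0$, or $\Lambda(\chi)$ is not cyclic.* Take any $X\in\mathcal F$. Rotate so that $X$ has no vertical saddle connection and $\operatorname{Re}$ is injective on $\Lambda(\chi)$. This excludes only countably many angles. Let $\Gamma$ be the diagram of $X$.

If $r=0$, then $Q(\Gamma)$ is an open convex cone in $V$, and Lemma 5(2) gives (5.1). If $r\neq0$, then $\operatorname{Re}\chi$ has non-zero residues and a non-cyclic period group, and Lemma 5(1) gives (5.1).

*Case 2: $r\ne0$ and $\Lambda(\chi)$ is cyclic.* Since $\chi$ is not of Hurwitz type, some pole has order at least two. Scale so that $\Lambda(\chi)\subset\mathbb R$, and take $\Gamma$ from Proposition 6. The set
$$K=\{v\in V: v_f>0\text{ for all free edges }f\}$$
is an open convex cone containing $c$. All other edges are rigid, so $y+K\subset Q(\Gamma)$ for any $y\in Q(\Gamma)$. Lemma 5(2) gives (5.1). ∎

*Proof of Corollary 2.* The condition is clearly necessary. For the converse we use [GT, Theorems 1.1 and 1.2], which give the following. Let $r$ have sum zero and be non-zero at the simple poles.

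* If $g\ge1$, then $r$ occurs in every component of the stratum.
* If $g=0$, then $r$ occurs in the (connected) stratum, except possibly when $r=0$, or when all poles are simple and $r$ is a complex multiple of an integer vector.

In genus zero the residues generate $\Lambda(\chi)$, so both exceptions would make $\chi$ of Hurwitz type. Hence $\mathcal C$ contains a differential with residues $r(\chi)$. Apply Theorem 1 to the component of the isoresidual fibre through it. ∎

## 6. Two simple poles

We use the following part of Boissy's classification [B, Theorems 1.1 and 1.2]. A stratum with only simple poles is connected unless $n=2$ and $g\ge2$. When $n=2$ and $g\geq 2$:

* There is a hyperelliptic component exactly when the zero orders are $(2g)$ or $(g,g)$. Its involution exchanges the poles, and exchanges the zeros if there are two.
* There is exactly one non-hyperelliptic component, unless $g\ge3$ and all $m_i$ are even. In that case there are two, distinguished by parity.
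* For zero orders $(4)$ or $(2,2)$, the two components have opposite parities.

Here *parity* means the spin parity of the closed surface obtained by truncating the two cylindrical ends and gluing them together.

### Necessity in Theorem 3

Integrating $\omega$ gives a branched cover $X\setminus P\to\mathbb C/\mathbb Z$ of degree $d$. The zeros in a block lie in one fibre, with local degrees $m_i+1$. This gives condition 1.

Suppose we are in the situation excluded by condition 2. All relative periods are integers, so $X=X(\Gamma,x)$ with positive integers $x_e$. There are $2g+2$ edges, and they all lie on the single upper face, whose boundary has length $d=2g+2$. Hence every $x_e=1$.

The hyperelliptic involution $\tau$ acts by $-1$ on $H$, because the quotient pair is a plane with one marked point and so has no first homology. It also permutes the edges up to orientation, and these form a basis of $H$. So $\tau$ maps each edge to itself, reversing it.

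Since $\tau$ exchanges the zeros, every edge joins one zero to the other. All absolute periods are therefore even, contradicting $\Lambda=\mathbb Z$.

### A reduction

For sufficiency, it is enough to construct some differential in $\mathcal C$ with absolute period group $\mathbb Z$, residues $\pm d$ and the prescribed blocks.

Indeed, given one, move the branch points in $\mathbb C/\mathbb Z$ to the positions prescribed by $\chi$, keeping them distinct. This is a path in $\mathcal C$. It ends at a class $(a',t',r)$ with $t'\equiv t \pmod{\mathbb Z}$, where $\chi=(a,t,r)$.

We have $\gcd(a_1,\dots,a_{2g},d)=1$, and (M2) can make $a$ primitive. To do this, first arrange $a_1\ne0$. Then replace $a_2$ by $a_2+ld$, where $l$ is the product of the primes dividing $\gcd(a_1,a_3,\dots,a_{2g})$ but not $a_2$.

The same applies to $a'$. The group $\mathrm{Sp}(2g,\mathbb Z)$ is transitive on primitive vectors, so (M1) and (M3) show that the two classes lie in one orbit.

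### Slits

Cut the cylinder $\mathbb C/d\mathbb Z$ along a horizontal segment of length less than $d$. Divide the lower side into intervals $1,\dots,q$, with division points numbered $0,\dots,q$. Arrange the same intervals on the upper side in the order $w=(w_1,\dots,w_q)$, and glue by translations. Intervals have length one unless stated otherwise.

If $j'$ follows $j$ in the cyclic word $(0,w_1,\dots,w_q)$, then point $j$ is identified with point $j'-1$ modulo $q+1$. A cycle of $m+1$ points gives a zero of order $m$. We use four constructions.

* **Reversal.** The word $J_q=(q,\dots,1)$ identifies $j$ with $j-2$. Thus $J_2$ gives one double zero and produces the absolute period $1$. The word $J_{2h+1}$ gives two zeros of order $h$, formed by the even and the odd points.
* **Appending $J_2$.** A slit $J_2$ with one endpoint at an existing zero raises the order of that zero by two. It uses two further integer points.
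* **Four simple zeros.** The word $(3,7,6,4,2,1,5)$ gives simple zeros $\{0,2\},\{1,4\},\{3,6\},\{5,7\}$. It produces the absolute periods $2$ and $3$.
* **A vertical pair.** Cut along a vertical segment and its translate by $1$, and glue crosswise. This gives two simple zeros at different heights, each using two consecutive points. It produces the absolute period $1$.

Suppose a word $w$ gives only even zeros, and let $\pi(w)$ be the parity of the cylinder with this single slit. It does not depend on the lengths. The cylinder with several disjoint slits of this kind has parity
$$1+\sum_w(\pi(w)+1)\pmod 2. \tag{6.1}$$
Indeed, the closed-up torus has Arf invariant $1$. Each slit replaces a disc by a subsurface with one boundary component, and the Arf invariants of these subsurfaces add.

### Sufficiency in Theorem 3

*Case 1: $k=1$.* Take a differential in $\mathcal C$, scale its residues to $\pm d$, and shear it to obtain a diagram. The diagram has $2g+1$ edges, all loops. The only constraint on their positive lengths is that they sum to $d$. Since $d\ge2g+1$, we may take the lengths $(1,\dots,1,d-2g)$. Then $\Lambda=\mathbb Z$.

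This surface is a cylinder with one slit of $2g$ unit intervals. So, for every even $m\ge4$, there are words of both parities with $m$ intervals and a single zero of order $m$.

*Case 2: $\mathcal C$ is the hyperelliptic component of $\mathcal H(g,g;-1,-1)$.* Use the slit $J_{2g+1}$. The half-turn about its centre induces an involution exchanging the zeros and exchanging the poles. It has $2g+2$ fixed points: the midpoints of the intervals and the point of the cylinder opposite the centre. So the surface lies in $\mathcal C$.

If there are two blocks, give every interval length $1/2$. The slit fits because $d\ge g+1$. All gluing translations are integers, $1$ is an absolute period, and the zeros differ by $1/2$ modulo $\mathbb Z$.

If there is one block, then $d\ge2g+3$. Use the lengths $(1,\dots,1,2)$. The slit fits, all relative periods are integers, and both $2$ and $3$ are absolute periods.

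*Case 3: all remaining components.* Here $k\ge2$ and $g\ge2$. Assign to each block its own horizontal circle, with the $d$ points of integer real part marked on it. Create the zeros as follows.

* For a zero of even order $m$, use $m/2$ consecutive copies of $J_2$.
* Within each block, pair off the zeros of odd order, leaving at most one. For each pair use $J_3$, and append copies of $J_2$ at its two ends to reach the required orders.
* The number of leftover odd zeros is even. Pair them, and place the circles of each pair at adjacent heights. Join those circles by a vertical pair, and append copies of $J_2$ to reach the required orders.

A zero of order $m_i$ uses $m_i+1$ marked points, and each construction uses consecutive points on its circle. By condition 1, the constructions fit disjointly.

The slits do not separate the cylinder, and all gluing translations are integers. So the surface is connected, has the prescribed blocks, and has $\Lambda\subset\mathbb Z$. Equality holds as soon as a copy of $J_2$ or a vertical pair is used.

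If neither is used, then all zeros are simple and every block has even size. If there are at least two blocks, place two of them at adjacent heights. Remove one $J_3$ from each, and use the freed points for two vertical pairs. If there is one block, then $k=2g\ge4$, and we replace two copies of $J_3$ by the word $(3,7,6,4,2,1,5)$. In both cases we now have $\Lambda=\mathbb Z$.

It remains to reach every non-hyperelliptic component.

Suppose the zero orders are $(g,g)$. Then our surface contains a copy of $J_2$. Its two intervals are horizontal loops $\alpha,\beta$ at one zero, with $\alpha\cdot\beta=\pm1$. In the hyperelliptic component, $\tau\beta$ would be a horizontal loop at the other zero. It would be disjoint from $\alpha$ and homologous to $-\beta$, which is impossible. So a surface containing $J_2$ is not in that component.

Finally, suppose $g\ge3$ and all orders are even. We must also obtain the opposite parity.

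* If some $m_i\ge4$, replace its slit by a word of the opposite parity from Case 1.
* If all $m_i=2$, then $k\ge3$. Replace two copies of $J_2$ by $J_5$. If some block contains two zeros, use those two zeros and unit intervals. Otherwise all blocks are singletons, and we use intervals of length $1/2$ on a separate circle, which fit because $d\ge3$.

By what we have shown, $J_5$ and two disjoint copies of $J_2$ give the two different components of $\mathcal H(2,2;-1,-1)$. So by (6.1), each replacement changes the parity. In both cases a copy of $J_2$ remains. Hence $\Lambda=\mathbb Z$ still holds, and the surface is not in a hyperelliptic component. This proves Theorem 3. ∎

*Proof of Corollary 4.* If $\chi$ is not of Hurwitz type, apply Corollary 2. Otherwise all poles are simple and $\Lambda(\chi)$ is cyclic. The stratum is then connected unless $n=2$ and $g\ge2$. In that case apply Theorem 3. Condition 1 does not depend on the component, and condition 2 gives exactly the stated exception. ∎
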